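\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\low}{\mathit{low}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\All}{\mathit{All}}
\newcommand{\Frame}{\mathit{Frame}}

\begin{document}
\title{Ground Patterns Define the Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the sets of natural numbers matched by \emph{ground patterns}: matching logic patterns built from numerals, addition, multiplication and Boolean connectives, without variables or quantifiers. These are the sets computed by the circuits of McKenzie and Wagner. It has been unknown whether the perfect squares form such a set, and Doty, Gu, Lutz, Mayordomo and Moser asked whether a zero-one law for zeta-dimension rules this out. We prove that the squares are defined by a ground pattern. This follows from a general theorem: a set decidable in logarithmic space is defined by a ground pattern whenever membership in it ignores a block of digits making up a fixed, arbitrarily small, fraction of all the digits. The values of any univariate polynomial, the factorials, the Fibonacci numbers and all automatic sets are further instances. The zero-one law fails, and we determine exactly which dimensions occur.
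\end{abstract}

\tableofcontents

\section{Introduction}

A variable that occurs twice in a pattern forces two parts of the matched object to agree. Over the natural numbers, for example, $\exists x\,.\,x\cdot x$ is matched by the squares, whereas $\exists x\,.\,\exists y\,.\,x\cdot y$ is matched by everything. We show that the agreement in the first pattern can be enforced without any variables.

The central idea of matching logic~\cite{rosu} is to evaluate terms and formulae alike to sets, so that logical connectives may occur underneath operation symbols. Ro\c{s}u uses this to obtain notions that other logics must build in: equality becomes a derived construct, and unification becomes conjunction. The same idea makes even ground patterns interesting. With $+$ and $\cdot$ lifted pointwise to sets of natural numbers, the pattern
\[
\neg(0\vee1)\ \wedge\ \neg\bigl(\neg(0\vee1)\cdot\neg(0\vee1)\bigr)
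\]
is matched by precisely the primes. Such expressions are older than matching logic. They extend the integer expressions of Stockmeyer and Meyer~\cite{sm}, and they define the same sets as the circuits over sets of natural numbers of McKenzie and Wagner~\cite{mw}. We call these sets \emph{definable}.

Few sets are known to be definable. The standard examples are the primes, the powers of a fixed prime, and the counterexamples to Goldbach's conjecture. The difficulty is that the two arguments of a sum or product are matched independently, so $\top\cdot\top$ is just $\top$. In 2005, Doty, Gu, Lutz, Mayordomo and Moser~\cite{zeta} pointed out that the squares were not known to be definable. As a possible explanation, they asked whether every definable set has zeta-dimension $0$ or $1$; the squares have dimension $1/2$. Pratt-Hartmann and D\"untsch~\cite{pd} later showed that every definable set is in the bounded hierarchy. This upper bound does not exclude the squares, and to our knowledge both questions have remained open.

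We settle both. Our main result, Theorem~\ref{thm:window}, is the following.
\begin{quote}\em
Let $0\le\alpha<\beta\le1$. If a set is decidable in logarithmic space, and membership of a $\lambda$-digit number does not depend on its digits in positions from $\alpha\lambda$ up to $\beta\lambda$, then the set is definable.
\end{quote}
A square can be reconstructed after a short block of its low digits is erased. Up to finitely many elements, the set of squares is therefore the intersection of two sets to which the theorem applies.

The proof treats the ignored digits as memory. Conjoining a sum or product with a pattern that constrains one digit unifies a power of a prime across the two arguments. This gives us one shared variable. With it we build a workspace in the low digits of a number, where existential quantification amounts to adding a frame. The remaining digits are a read-only input, far longer than the workspace, which we access through its residues. We can then run logarithmic space machines on numbers whose workspace is initially empty. Such numbers form arithmetic progressions, and every large number is a sum of two of them, taken for two different primes.

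Section~\ref{sec:basic} gives the basic notions and the published results that we use. Sections~\ref{sec:sharing}, \ref{sec:workspace} and~\ref{sec:logspace} construct the shared variable, the workspace and the machine simulation, respectively. Section~\ref{sec:window} proves the main theorem. Sections~\ref{sec:squares}, \ref{sec:automatic} and~\ref{sec:zeta} present its instances. Related work is in Section~\ref{sec:related}, and remaining questions are in Section~\ref{sec:conclusion}.

\section{Ground Patterns: Basic Notions}\label{sec:basic}

We let $\N=\{0,1,2,\ldots\}$. Intervals such as $[0,n)$ consist of integers, unless they describe a window of digits.

\subsection{Patterns and Semantics}

\begin{defi}
\textbf{Ground patterns} are given by
\[
\varphi\ ::=\ n\ \mid\ \varphi+\varphi\ \mid\ \varphi\cdot\varphi\ \mid\ \neg\varphi\ \mid\ \varphi\wedge\varphi\qquad(n\in\N).
\]
They evaluate to subsets of $\N$. The numeral $n$ evaluates to $\{n\}$, negation is complement, conjunction is intersection, and
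\[
X+Y=\{x+y\mid x\in X,\ y\in Y\},\qquad X\cdot Y=\{xy\mid x\in X,\ y\in Y\}.
\]
A set is \textbf{definable} iff it is the value of a ground pattern.
\end{defi}

We use $\vee$ and $\top\equiv\neg(0\wedge1)$ as derived constructs. Finite sets and arithmetic progressions are definable, and adding or removing finitely many elements preserves definability. For a prime $p$, the set $P=\{p,p^2,p^3,\ldots\}$ is defined by
\[
p\cdot\neg\bigl(\top\cdot(\neg(p\cdot\top)\wedge\neg1)\bigr).
\]
Indeed, the negated product is matched by $0$ and by the numbers having a divisor greater than $1$ that is prime to $p$.

\subsection{Example}

Take $p=5$. The set $(1+P)\cdot(1+P)$ contains both $6\cdot6=36$ and $6\cdot26=156$. Now consider
\[
\bigl((1+P)\cdot(1+P)\bigr)\ \wedge\ \bigl(1+P\cdot(2+5\cdot\top)\bigr).
\]
For $B,B'\in P$, the lowest nonzero base-$5$ digit of $(1+B)(1+B')-1$ is $2$ if $B=B'$, and $1$ otherwise. So the second conjunct unifies $B$ with $B'$, and the pattern defines $\{(1+B)^2\mid B\in P\}$. This works because $1+B$ displays $B$ in its low digits. An arbitrary number does not, which is why the set of all squares takes more effort.

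\subsection{Logarithmic Space}

A set, relation or function is \emph{logspace} iff it is deterministically computable in space logarithmic in the length of its input, written in binary. Logspace functions are closed under composition. We use four published facts.
\begin{description}
\item[(F1)] Integer quotients and remainders, and the sum and product of a list of integers, are logspace~\cite{cdl,hab}. In particular, so is conversion between fixed bases.
\item[(F2)] Every logspace language is accepted by a deterministic two-way finite automaton with finitely many heads~\cite{hartmanis}.
\item[(F3)] There is a first-order formula over the ternary relations $x+y=z$ and $xy=z$ which, in every structure $[0,N)$, defines ``bit $j$ of $x$ is $1$''~\cite[Theorem~1.17]{immerman}.
\item[(F4)] For each fixed degree, the complex roots of a polynomial with rational coefficients given in binary can be approximated to any fixed accuracy in uniform $\mathrm{TC}^0$, hence in logspace~\cite{jerabek}.
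\end{description}
The last fact is needed only in Section~\ref{sec:squares}.

\section{Ground Patterns: Sharing a Variable}\label{sec:sharing}

Until the end of Section~\ref{sec:logspace}, we fix a prime $p\ge5$. The variable $B$ ranges over $P$, and $b$ abbreviates $1+B$. ``For large $B$'' means for all but finitely many $B\in P$.

A \emph{family} $A$ assigns a set $A_B\subseteq\Z$ to each $B\in P$. Sums, products, inclusions and Boolean operations on families are taken for each $B$ separately, so their arguments share $B$. We write $\bigcup A$ for $\bigcup_{B\in P}A_B$. We regard a set as a constant family, and a polynomial $f\in\Z[B]$ as a family of singletons. Its constant and linear coefficients are $f(0)$ and $f'(0)$.

\subsection{Marks}

\begin{defi}
For $c\in\N$ and an integer $d$ not divisible by $p$, let
\[
U^{c,d}_B=\{c+Bu\mid u\in\N,\ u\equiv d\pmod p\}.
\]
A family $A$ is \textbf{encoded with mark} $(c,d)$ iff $A\subseteq U^{c,d}$ and $\bigcup A$ is definable. Only the residue of $d$ modulo $p$ matters.
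\end{defi}

For a fixed mark, the sets $U^{c,d}_B$ are pairwise disjoint, because $B$ is the largest power of $p$ dividing $n-c$ for each $n\in U^{c,d}_B$.

Let $\low(n)$ be the lowest nonzero base-$p$ digit of $n\ge1$. Suppose that $B,B'\in P$, that $u,u'\in\N$, and that $p$ divides none of $u$, $u'$, $u+u'$. Then
\begin{equation}\label{eq:low}
\low(Bu+B'u')\equiv u+u'\pmod p\quad\text{iff}\quad B=B'.
\end{equation}
Indeed, the digit is congruent to $u$ when $B<B'$, and to $u'$ when $B>B'$.

\begin{prop}\label{prop:sharing}\textbf{(Sharing)}
The family $U^{c,d}$ is encoded with mark $(c,d)$, and so is the polynomial $c+dB$ when $d>0$. Let $A$ and $A'$ be encoded with marks $(c,d)$ and $(c',d')$. Then the following are encoded:
\begin{enumerate}
\item $k+A$ for $k\in\N$, with mark $(c+k,d)$.
\item $A\cap A'$ and $A\setminus A'$, with mark $(c,d)$, if the two marks are equal.
\item $A+A'$, with mark $(c+c',d+d')$, if $p\nmid d+d'$.
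\item $A\cdot A'$, with mark $(cc',c'd+cd')$, if $p\nmid cc'(c'd+cd')$.
\item $1+B\cdot A$, with mark $(1,3)$, if $c\equiv d\equiv3\pmod p$.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim holds because $P$ and the residue classes are definable. Item (1) is immediate, and (2) follows from the disjointness of the sets $U^{c,d}_B$.

Let $n=c+Bu\in A_B$ and $n'=c'+B'u'\in A'_{B'}$. Then
\begin{align*}
n+n'-(c+c')&=Bu+B'u',\\
nn'-cc'&=B(c'u)+B'(cu'+Buu').
\end{align*}
By \eqref{eq:low}, under the respective hypotheses of (3) and (4),
\begin{align*}
\textstyle\bigcup(A+A')&=\textstyle(\bigcup A+\bigcup A')\cap\bigcup U^{c+c',\,d+d'},\\
\textstyle\bigcup(A\cdot A')&=\textstyle(\bigcup A\cdot\bigcup A')\cap\bigcup U^{cc',\,c'd+cd'}.
\end{align*}

For (5), the set $Q=\{(1+B)^2\mid B\in P\}$ is definable by (4). Hence so is
\[
Q'=\textstyle\bigl(Q+P\cdot\bigcup U^{c-2,\,2}\bigr)\cap\bigl(1+P\cdot\bigcup U^{c,3}\bigr).
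\]
An element of the first set has the form
\[
1+B(2+B)+B'(c-2+B''u),\qquad u\equiv2\pmod p.
\]
If it is in the second set, then \eqref{eq:low} gives $B'=B$. The cofactor $c+B+B''u$ of $B$ is prime to $p$, so it must be in $\bigcup U^{c,3}$. A second use of \eqref{eq:low} gives $B''=B$. Conversely, $B=B'=B''$ always yields an element of the second set. Therefore $Q'=\bigcup(1+B\cdot U^{c,3})$. For $n\in A_B$, the number $1+B'n$ determines both $B'$ and $B$, so it belongs to $Q'$ iff $B'=B$. Thus $\bigcup(1+B\cdot A)=(1+P\cdot\bigcup A)\cap Q'$.
\end{proof}

In particular, $b^j$ is encoded with mark $(1,j)$ whenever $j\ge1$ and $p\nmid j$. This follows by induction from (4): for $j>1$, use $b^{j-1}\cdot b$ if $j\not\equiv1\pmod p$, and $b^{j-2}\cdot b^2$ otherwise.

\subsection{Tags}

Encoded families have prescribed low digits. To work with other families, we store them above those digits and allow a polynomial offset.

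\begin{defi}
A polynomial $t\in\Z[B]$ is a \textbf{tag} for a family $W$ iff $t+pB\cdot W$ is encoded with mark $(t(0),t'(0))$. The tag is \textbf{normal} iff $t(0)\equiv t'(0)\equiv1\pmod p$.
\end{defi}

Every tag has degree at least $1$. We have no subtraction with which to remove a tag, but we can make two tags equal by enlarging both.

\begin{prop}\label{prop:retag}\textbf{(Retagging)}
Let $W_1$ and $W_2$ have tags $t_1$ and $t_2$ of degree at most $K$.
\begin{enumerate}
\item For any residues $c$ and $d\not\equiv0$ modulo $p$, the family $W_1$ has a tag $t$ of degree at most $K$ with $t(0)\equiv c$ and $t'(0)\equiv d$.
\item $W_1$ and $W_2$ have a common normal tag of degree at most $K$.
\item $W_1$ has a normal tag of every degree greater than $K$.
\end{enumerate}
The new tags can be chosen from the old tags, without reference to the families.
\end{prop}

\begin{proof}
For (1), add a constant. If $d\not\equiv t_1'(0)$, also add $lB$, where $0<l<p$ and $l\equiv d-t_1'(0)$. Both steps are allowed by Proposition~\ref{prop:sharing}. In the rest of the proof we may thus assume that $t_1$ and $t_2$ are normal.

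Let $H$ be the set of polynomials $h$ such that, whenever $t$ is a normal tag for a family, so is $t+h$. This set contains $0$ and $p$, and it is closed under addition. It contains $pB$, since we can add first $B$ and then $(p-1)B$. Define
\[
s_1=b,\qquad s_{j+1}=b\,s_j+(p-1)B,\qquad h_j=s_j+(p-1)b.
\]
By induction, $s_j$ is monic of degree $j$ and encoded with mark $(1,1)$. Adding first $s_j$ and then $(p-1)b$ shows that $h_j\in H$. For $j\ge2$, the polynomial $h_j$ is monic of degree $j$, which proves (3).

The polynomials $p,pB,h_2,\ldots,h_K$ generate the additive group of all integer polynomials of degree at most $K$ whose constant and linear coefficients are divisible by $p$. This group contains $t_1-t_2$. Separating the positive and negative multiples of the generators gives $t_1+h=t_2+\tilde h$, with $h,\tilde h\in H$ of degree at most $K$. This proves (2).
\end{proof}

Call an encoded polynomial $f$ a \emph{multiplier} iff its mark is $(f(0),f'(0))$ and $p\nmid f(0)f'(0)$.

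\begin{prop}\label{prop:closure}\textbf{(Closure)}
Every definable set, regarded as a constant family, has the tag $1+B$. Let $W_1$ and $W_2$ have tags of degree at most $K$. Then:
\begin{enumerate}
\item $W_1\cap W_2$, $W_1\setminus W_2$ and $W_1+W_2$ have tags of degree at most $K$.
\item $W_1+f$ has a tag for every $f\in\Z[B]$.
\item $f\cdot W_1$ has a tag of degree at most $K+\deg f$, if $f$ is a multiplier or $f=B$.
\end{enumerate}
In each case, the new tag depends only on the old tags and on $f$.
\end{prop}

\begin{proof}
For a definable set $S$, we have $\bigcup(1+B+pB\cdot S)=1+P\cdot(1+p\cdot S)$.
\begin{enumerate}
\item Take a common normal tag $t$. By Proposition~\ref{prop:sharing}, the intersection and the difference have tag $t$, and the sum has tag $2t$.
\item If $W_1$ has tag $t$, then $W_1+f$ has tag $t-pBf$. The encoded family is unchanged.
\item For a multiplier $f$, choose a tag $t$ with $t(0)\equiv f(0)$ and $t'(0)\equiv f'(0)$. As $p\nmid2f(0)f'(0)$, Proposition~\ref{prop:sharing}(4) gives the tag $ft$. For $f=B$, choose $t$ with $t(0)\equiv t'(0)\equiv3$. Proposition~\ref{prop:sharing}(5) gives the tag $1+Bt$.\qedhere
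\end{enumerate}
\end{proof}

For each $j\ge1$, it follows that the families
\[
B^j\cdot\N,\qquad [0,b^j)=\N\setminus(\N+b^j),\qquad (-b^j,b^j)=[0,b^j)+[0,b^j)+(1-b^j)
\]
have tags.

\section{Ground Patterns: First-Order Logic in a Workspace}\label{sec:workspace}

We next interpret first-order logic over the interval $J=[0,b^2)$, with access to the residues of an unbounded input $v$. The degree of a tag measures how many digits the interpretation occupies. We need this degree to depend only on the number of variables in a formula, and not on its length.

\subsection{Multiplication}

\begin{prop}\label{prop:mult}
There are a family $G$ with a tag, and $t_1,t_2\in\Z[B]$, such that for large $B$ and all $x,y,z\in J_B$,
\[
xy=z\quad\text{iff}\quad t_1x+t_2y+pBz\in G_B.
\]
\end{prop}

\begin{proof}
Choose normal tags $t_1,t_2$ for $J$ with $\deg t_1\ge6$ and $\deg t_2\ge\deg t_1+3$. Let
\[
G_B=\{t_1x+t_2y+pBxy\mid x,y\in J_B\}.
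\]
Then $(t_2+pB\cdot J)\cdot(t_1+pB\cdot J)=t_1t_2+pB\cdot G$. So $G$ has tag $t_1t_2$, by Proposition~\ref{prop:sharing}(4).

The forward implication holds by definition. For the converse, suppose that
\[
t_2(y-y')+t_1(x-x')+pB(z-x'y')=0
\]
with $x',y'\in J_B$. The second term is $O(B^{\deg t_1+2})$ and the third is $O(B^5)$. For large $B$ this forces first $y=y'$, then $x=x'$, and finally $z=xy$.
\end{proof}

\subsection{Connectives and Quantifiers}

For $i\ge1$, let $f_i=B+1+pi$. Each $f_i$ is a multiplier of degree $1$.

\begin{defi}
For $B\in P$ and $v\in\N$, the \textbf{workspace} $M(B,v)$ is the structure with universe $J_B$, equality, and the relations
\[
x+y=z,\qquad xy=z,\qquad x=B,\qquad x=n\ \ (n\in\N),\qquad\Read_i(x)\ \ (i\ge1).
\]
Here $\Read_i(x)$ holds iff $f_i$ divides $v+x$. The numbers $n$ occurring in atoms $x=n$ of a formula are its \textbf{numerals}.
\end{defi}

\begin{prop}\label{prop:workspace}\textbf{(Workspace)}
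For each $k$ there are $K_0$ and $K_1$ with the following property. For every sentence $\theta$ using at most $k$ variables, there is a family $W$ with a normal tag of degree at most $K_1$ such that, for large $B$,
\[
W_B=\{v\in B^{K_0}\N\mid M(B,v)\models\theta\}.
\]
Sentences that differ only in the values of their numerals can be given the same tag.
\end{prop}

\begin{proof}
We first pass to a language without multiplication. Its universe is $E=[0,b^L)$, for a constant $L\ge3$. Its atoms are
\[
x=n,\qquad x=y,\qquad x+y=z,\qquad y=bx,\qquad x\in G,\qquad\Read_i(x).
\]
The order, the element $B$ and the subset $J$ are defined by fixed formulae of this language. So is multiplication on $J$, for large $B$. To see this, expand $t_1$, $t_2$ and $pB$ from Proposition~\ref{prop:mult} as integer polynomials in $b$. After negative terms are moved to the other side, the equation $u=t_1x+t_2y+pBz$ uses only addition and multiplication by $b$. We fix $L$ so large that all its intermediate values lie in $E$.

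Now relativize $\theta$ to $J$ and substitute these definitions, reusing the auxiliary variables. We obtain a sentence $\theta'$ in variables $x_1,\ldots,x_m$, where $m$ depends only on $k$ and $p$. By copying values into auxiliary variables, we may assume that the variables in each atom are distinct, and that $\Read_i$ is applied only to $x_1$.

Choose weights and an input family as follows:
\begin{gather*}
a_1=0,\qquad a_j=1+pL(j-1)\ \ (2\le j\le m),\qquad w_j=b^{a_j},\\
K_0=a_m+L+2,\qquad V=B^{K_0}\cdot\N.
\end{gather*}
The code of an input $v\in V$ together with a valuation $x_1,\ldots,x_m\in E$ is $v+\sum_jx_jw_j$. For large $B$, codes are unique in the following strong sense:
\begin{equation}\label{eq:unique}
\begin{gathered}
\text{if }u\in B^{K_0}\Z,\ \ |\delta_j|<b^{L+1}\text{ for all }j,\text{ and }u+\textstyle\sum_j\delta_jw_j=0,\\
\text{then }u=\delta_1=\cdots=\delta_m=0.
\end{gathered}
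\end{equation}
Indeed, $|\sum_j\delta_jw_j|<B^{K_0}$ for large $B$, so $u=0$. Since $a_{j+1}-a_j\ge L+1$, the first nonzero $\delta_j$ would then be divisible by $b^{L+1}$, which is impossible.

Let $\All=V+\sum_jw_jE$ be the family of all codes. Let $\Frame(j_1,\ldots)$ be the sum of the families $w_jE$ over the indices $j$ that are not listed. We associate a family $[\psi]$ to each formula $\psi$:
\[
\begin{array}{rcl}
{[x_j=n]}&=&V+w_j\{n\}+\Frame(j)\\
{[x_j\in G]}&=&V+w_j(G\cap E)+\Frame(j)\\
{[x_i=x_j]}&=&V+(w_i+w_j)E+\Frame(i,j)\\
{[x_j=bx_i]}&=&\All\cap\bigl(V+(w_i+bw_j)E+\Frame(i,j)\bigr)\\
{[x_i+x_j=x_l]}&=&\All\cap\bigl(V+(w_i+w_l)E+(w_j+w_l)E+\Frame(i,j,l)\bigr)\\
{[\Read_i(x_1)]}&=&\bigl((V+E)\cap f_i\N\bigr)+\Frame(1)\\
{[\neg\psi]}&=&\All\setminus[\psi]\\
{[\psi_1\wedge\psi_2]}&=&[\psi_1]\cap[\psi_2]\\
{[\exists x_j\,.\,\psi]}&=&\All\cap\bigl([\psi]+w_j\cdot(-b^L,b^L)\bigr)
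\end{array}
\]
For large $B$, the set $[\psi]_B$ consists of the codes that satisfy $\psi$. This is an induction on $\psi$. In each intersection with $\All$, the coefficients of $w_j$ on the two sides differ by less than $b^{L+1}$. So \eqref{eq:unique} forces the inputs and all the coefficients to agree. For the two arithmetic atoms, this retains exactly the tuples whose result lies in $E$. For the quantifier, it replaces $x_j$ by an arbitrary element of $E$ and preserves everything else. The other cases follow directly from the uniqueness of codes.

All these families have tags, by Proposition~\ref{prop:closure}. Multiplication by $w_j$ is repeated multiplication by $b$. For $i\ne j$, the polynomials $w_i+w_j$ and $w_i+bw_j$ have constant coefficient $2$, and linear coefficient congruent to $1$, $2$ or $3$. Each of their summands is either $1$ or an encoded power of $b$, so they are multipliers by Proposition~\ref{prop:sharing}.

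Every family $\{n\}$ has the same tag $1+B$, and every family $f_i\N$ has a tag of degree at most $2$. Apart from the choices of $n$ and $i$, there are only finitely many atoms. Hence one bound $K_1$ covers the degrees of the tags of all atoms, of $V$ and $\All$, and of the families $w_j\cdot(-b^L,b^L)$. The last three clauses preserve this bound, by Proposition~\ref{prop:closure}(1). No tag in the construction depends on the value of a numeral. Take $W=[\theta']\cap V$.
\end{proof}

\section{Ground Patterns: Logarithmic Space on Progressions}\label{sec:logspace}

We need logspace computations to be expressible with a number of variables that is independent of the machine. The argument is Nepomnja\v{s}\v{c}i\u{\i}'s~\cite{nep}, with the variables reused.

\begin{prop}\label{prop:nep}
There is a constant $k$ such that the following holds for every logspace relation $Q$, of any arity $a$. There is a sentence with $k$ variables, over addition, multiplication, numerals and atoms $x=c_1,\ldots,x=c_a$, which holds in $[0,N)$ iff $Q(c_1,\ldots,c_a)$, for all sufficiently large $N$ and all $c_1,\ldots,c_a<N$.
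\end{prop}

\begin{proof}
Let $\ell$ be the binary length of $N-1$, and $s$ that of $\ell+1$. Write the arguments with $\ell$ bits each, on parallel tracks between end markers. By (F2), an automaton with some number $h$ of heads decides $Q$ on this input. For large $N$, a configuration is a number with $h+1$ fields of $s$ bits, holding the state and the head positions.

By (F3), fixed formulae define $\ell$, $s$, $m=\lfloor\sqrt\ell\rfloor$, and the $i$th field of width $w$ of a number. Using numerals for $h$, for states and for field indices, we can therefore express each of the following with a fixed number of variables:
\begin{itemize}
\item a number has at most $h+1$ fields;
\item a field has a given value;
\item two fields are equal, or one is the successor of the other;
\item a given head scans an end marker, or scans a $1$ on a given track.
\end{itemize}
Boolean combinations of these define the initial configuration and the accepting configurations. They also define $\Step_0(x,y)$, stating that configuration $y$ is reached from configuration $x$ in at most one step.

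Write $z_i$ for the $i$th field of $z$ of width $(h+1)s$. Define $\Step_{j+1}(x,y)$ as
\[
\exists z\,.\,\bigl(z_0=x\wedge z_m=y\wedge\forall i<m\,.\,\exists x\,.\,\exists y\,.\,(x=z_i\wedge y=z_{i+1}\wedge\Step_j(x,y))\bigr).
\]
The same variables serve for every $j$. For large $N$ we have $(m+1)(h+1)s<\ell-1$, so any sequence of $m+1$ configurations fits in one element. Thus $\Step_j$ expresses reachability in at most $m^j$ steps. The number of configurations is polynomial in $\ell$, so a fixed $j$ suffices to express acceptance.
\end{proof}

The important feature of the next result is that $K$ is chosen before $D$. The modulus can thus be an arbitrarily small power of the numbers under consideration.

\begin{prop}\label{prop:progression}\textbf{(Progressions)}
There is $K$, depending only on $p$, with the following property. For every logspace set $S\subseteq\N$ and every $D$, there are a definable set $Z\subseteq S$ and integers $\rho_B$ such that, for large $B$,
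\[
\{x\in S\mid B^K\le x<B^D,\ x\equiv\rho_B\pmod{B^K}\}\ \subseteq\ Z.
\]
\end{prop}

\begin{proof}
We will use sentences from Proposition~\ref{prop:nep} in which each argument is $B$, a numeral, or the least element $c_i$ satisfying $\Read_i$. These are workspace sentences with a fixed number of variables. Let $K_0$ and $K_1$ be given by Proposition~\ref{prop:workspace} for that number, and put $K=\max(K_0+2,K_1+1)$. By increasing $D$, we may assume that $D\ge K$ and $D\equiv2\pmod p$.

\emph{Reading the input.} Let $F=f_1\cdots f_{D+2}$ and $F_i=F/f_i$. The $f_i$ are distinct monic linear polynomials. So partial fractions give integers $\gamma_i$ and $\gamma>0$ with $\sum_i\gamma_iF_i=\gamma$ in $\Z[B]$. For large $B$, the elements $c_1,\ldots,c_{D+2}$ exist in $M(B,v)$, and $v\equiv-c_i\pmod{f_i}$. Hence
\[
\gamma v\equiv-\textstyle\sum_i\gamma_ic_iF_i\pmod F.
\]
If $v<B^{D+1}$ and $B$ is large, then $\gamma v<F$. In that case $v$ equals
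\[
\hat v=\bigl\lfloor\bigl((-\textstyle\sum_i\gamma_ic_iF_i)\bmod F\bigr)/\gamma\bigr\rfloor,
\]
which is a logspace function of $B,c_1,\ldots,c_{D+2}$.

\emph{Telling the sentence its own tag.} Introduce further arguments $n_j$ and $n'_j$ for $j<K$. The relation
\begin{equation}\label{eq:test}
\textstyle\sum_{j<K}(n_j-n'_j)B^j+pB\hat v\ \in\ S
\end{equation}
is logspace. Let $\theta$ be a workspace sentence expressing it, with the $n_j$ and $n'_j$ supplied as numerals. Proposition~\ref{prop:workspace} gives a normal tag $t$ of degree less than $K$, which is the same for all values of these numerals. We may therefore now choose their values so that $\sum_j(n_j-n'_j)B^j=t$. Let $W$ be the resulting family, and let $A=t+pB\cdot W$. For large $B$ and all $v\in B^{K_0}\N$ with $v<B^{D+1}$, the test \eqref{eq:test} gives
\begin{equation}\label{eq:correct}
t+pBv\in A_B\quad\text{iff}\quad t+pBv\in S.
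\end{equation}

\emph{Discarding inputs that are too long.} The family $C=b^D+U^{t(0)-1,\,-1}$ is encoded with mark $(t(0),1)$, because $D\equiv2$. This is also the mark of $A$, so $Z_0=\bigcup(A\setminus C)$ is definable. The set $C_B$ has no element below $B^D$. It contains every element of $U^{t(0),1}_B$ that is at least $b^D+t(0)+pB$.

Thus each $A_B\setminus C_B$ is finite. For large $B$, its elements have the form $t+pBv$ with $v\in B^{K_0}\N$ and $v<B^{D+1}$, so they belong to $S$ by \eqref{eq:correct}. Hence $Z_0\setminus S$ is finite, and $Z=Z_0\cap S$ is definable.

Finally, let $\rho_B=t(B)$. Suppose that $B$ is large, that $x\in S$ lies in $[B^K,B^D)$, and that $x\equiv\rho_B\pmod{B^K}$. Since $|t(B)|<B^K$ and $pB^{K_0+1}$ divides $B^K$, we have $x=t+pBv$ with $v\in B^{K_0}\N$ and $v<B^{D+1}$. So $x\in A_B$ by \eqref{eq:correct}, and $x\notin C_B$. Therefore $x\in Z$.
\end{proof}

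The proposition clearly remains true if $K$ is increased.

\section{Ground Patterns: The Window Theorem}\label{sec:window}

We now remove the congruence condition, at the cost of some information about the input. Fix a base $r\ge2$. The \emph{length} of a number is its number of base-$r$ digits, and position $0$ holds the least significant digit.

\subsection{Perturbed Tests}

Fix integers $e\ge3$, $C$ and $j_0$, with $2^C\ge e+2$. A \emph{scale} is a number $R=r^{2^j}\ge6$ with $j\equiv j_0\pmod C$. If $R'<R$ are scales, then $(R')^{e+2}\le R$. So the intervals $[R,R^{e+2})$ are pairwise disjoint. We say that the numbers in $[R,R^{e+2})$ \emph{have scale $R$}. Whether a number has a scale, and which one, can be computed in logspace.

\begin{prop}\label{prop:perturbed}\textbf{(Perturbed tests)}
For every logspace set $T$ and every integer $g$ with $1\le g\le e-2$, there is a definable set $Z(g,T)$ such that:
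\begin{enumerate}
\item If $R$ is a sufficiently large scale, $R^e\le n<R^{e+1}$, and $n-\eta R^g\in T$ for all $\eta\in[0,R)$, then $n\in Z(g,T)$.
\item If $n\in Z(g,T)$, then $n=x+\eta R^g$ for some scale $R$, some $\eta\in[0,R)$ and some $x\in T$, with $R^{e-1}\le x\le n<R^{e+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
For a scale $R$, put $h=\lfloor R/6\rfloor$ and $\pi_R(x)=\lfloor x/(hR^g)\rfloor\bmod6$. For $\kappa\in\{1,4\}$ and $i\in\Z/6\Z$, the following unions over all scales are logspace sets:
\begin{align*}
\tilde X^{\kappa,i}&=\textstyle\bigcup_R\{x\in T\cap[R^{e-1},R^{e+1})\mid\pi_R(x)\in\{i-\kappa-1,\,i-\kappa\}\},\\
\tilde Y^\kappa&=\textstyle\bigcup_R\{\eta R^g\mid\kappa h\le\eta<(\kappa+1)h\}.
\end{align*}
In both unions, the numbers contributed by $R$ have scale $R$.

Choose distinct primes $p,q\ge5$ that do not divide $r$. Let $K$ satisfy Proposition~\ref{prop:progression} for both, and let $D=4K(e+1)$. Apply that proposition with $p$ to obtain definable sets $X^{\kappa,i}\subseteq\tilde X^{\kappa,i}$, and with $q$ to obtain definable sets $Y^\kappa\subseteq\tilde Y^\kappa$. Define
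\[
Z(g,T)=\bigcup_{i\in\Z/6\Z}\bigl((X^{1,i}+Y^1)\cap(X^{4,i}+Y^4)\bigr).
\]

For (1), let $B$ and $B'$ be the largest powers of $p$ and of $q$ not exceeding $R^{1/(3K)}$. For large $R$, both are at least $R^{1/(4K)}$. So $[R,R^{e+1})$ is contained in both $[B^K,B^D)$ and $[(B')^K,(B')^D)$. Also, $(BB')^K\le R^{2/3}\le h$.

Put $i=\pi_R(n)$ and fix $\kappa\in\{1,4\}$. Let $\rho_B$ and $\rho'_{B'}$ be the residues belonging to $X^{\kappa,i}$ and $Y^\kappa$. The numbers $R$, $B$ and $B'$ are pairwise coprime. By the Chinese remainder theorem, some $\eta\in[\kappa h,(\kappa+1)h)$ satisfies
\[
n-\eta R^g\equiv\rho_B\pmod{B^K},\qquad\eta R^g\equiv\rho'_{B'}\pmod{(B')^K}.
\]
Then $\eta R^g\in Y^\kappa$. Since $\eta<R$, the number $x=n-\eta R^g$ is in $T$ and satisfies $x\ge R^e-R^{g+1}\ge R^{e-1}$. Moreover, $\pi_R(x)$ is $i-\kappa$ or $i-\kappa-1$. So $x\in X^{\kappa,i}$. As this works for both values of $\kappa$, we get $n\in Z(g,T)$.

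For (2), write $n=x_1+y_1=x_4+y_4$, with $x_\kappa\in X^{\kappa,i}$ and $y_\kappa\in Y^\kappa$. If the two summands of either sum have the same scale, then that sum is as required. Suppose that neither sum is of this kind. In each sum, the summand of larger scale $R$ is then increased by less than $R$, and $R\le hR^g$. So $n$ also has scale $R$, and $R$ is the same for both sums. For each $\kappa$, there are two possibilities:
\begin{itemize}
\item $x_\kappa$ has scale $R$. Then $n\ge R^{e-1}$ and $\pi_R(n)\in\{i-\kappa-1,\,i-\kappa,\,i-\kappa+1\}$.
\item $y_\kappa$ has scale $R$. Then $\kappa hR^g\le n<(\kappa+2)hR^g\le R^{g+1}\le R^{e-1}$.
\end{itemize}
The first possibility cannot hold for both $\kappa=1$ and $\kappa=4$, because the two sets of residues modulo $6$ are disjoint. The second cannot hold for both, because the two intervals are disjoint. One of each would give $R^{e-1}\le n<R^{e-1}$. This contradiction proves (2).
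\end{proof}

\subsection{Windows}

\begin{defi}
Let $0\le\alpha<\beta\le1$. A set $S\subseteq\N$ \textbf{ignores the window} $[\alpha,\beta)$ in base $r$ iff the following holds. Whenever two positive numbers have the same length $\lambda$, and their digits differ only in positions $j$ with $\alpha\lambda\le j<\beta\lambda$, either both are in $S$ or neither is.
\end{defi}

\begin{thm}\label{thm:window}
Every logspace set that ignores some window in some base is definable.
\end{thm}

\begin{proof}
Let $S$ ignore $[\alpha,\beta)$ in base $r$. Choose $e_0$ so large that, for every $e\ge e_0$, some integer $g\ge1$ satisfies
\[
\alpha(e+2)\le g\qquad\text{and}\qquad g+4\le\beta(e-1).
\]
Choose $C$ with $2^C\ge2e_0+2$. The intervals $[e2^j,(e+1)2^j)$, for $e_0\le e<2e_0$ and $j\ge0$, cover all integers from $e_0$ on. So every large $n$ lies in $[R^e,R^{e+1})$ for such an $e$ and some $R=r^{2^j}$.

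There are finitely many choices of $e$ and of $j_0=j\bmod C$. Fix one, together with its $g$ and its scales. It suffices to find a definable $Z\subseteq S$ that contains $S\cap[R^e,R^{e+1})$ for every large scale $R$. The union of these finitely many sets $Z$ then differs from $S$ by a finite set.

Let $R=r^\sigma$ be a scale and let $R^{e-1}\le n<R^{e+2}$. The length $\lambda$ of $n$ satisfies $(e-1)\sigma<\lambda\le(e+2)\sigma$. The base-$R$ digits of $n$ in positions $g$ and $g+1$ occupy the base-$r$ positions in $[g\sigma,(g+2)\sigma)$. By the choice of $g$, these lie inside the window and below the leading digit. Therefore:
\begin{equation}\label{eq:ignore}
\text{changing base-$R$ digits $g$ and $g+1$ of $n$ does not affect whether $n\in S$.}
\end{equation}

Subtracting $\eta R^g$ may borrow from beyond these two digits, so we distinguish two cases. For $x$ of scale $R$, let $d(x)$ be its base-$R$ digit in position $g+1$, and let
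\[
x^+=x+\bigl((-d(x))\bmod R\bigr)R^{g+1}.
\]
Among the numbers that have a scale, consider the logspace sets
\[
T_0=\{x\mid d(x)=0\},\qquad T_1=\{x\mid d(x)\ne0\},\qquad S^+=\{x\mid x^+\in S\}.
\]
Since $g+2\le e-2$, Proposition~\ref{prop:perturbed} gives the definable set
\[
Z=\bigl(Z(g+2,T_1)\cap Z(g,S)\bigr)\ \cup\ \bigl(Z(g+2,T_0)\cap Z(g+1,S^+)\bigr).
\]

Suppose that $n$ and $x$ lie in $[R^{e-1},R^{e+2})$, and that $\eta\in[0,R)$. We make three observations.
\begin{enumerate}
\item[(a)] If $x=n-\eta R^{g+2}$, then $d(x)=d(n)$.
\item[(b)] If $d(n)\ne0$ and $x=n-\eta R^g$, then any borrow stops at digit $g+1$. So $x\in S$ iff $n\in S$, by \eqref{eq:ignore}.
\item[(c)] If $d(n)=0$ and $x=n-\eta R^{g+1}$, then $x^+=n$. So $x\in S^+$ iff $n\in S$.
\end{enumerate}

Let $n\in Z$. Then $n$ belongs to both sets in one of the two intersections. Proposition~\ref{prop:perturbed}(2) applies to both with the same scale, namely that of $n$. By (a), we have $d(n)\ne0$ in the first intersection and $d(n)=0$ in the second. Then (b) or (c), respectively, gives $n\in S$.

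Conversely, let $n\in S\cap[R^e,R^{e+1})$ for a large scale $R$. All the numbers $x$ in (a)--(c) are then at least $R^{e-1}$. By these observations and Proposition~\ref{prop:perturbed}(1), $n$ belongs to the first intersection if $d(n)\ne0$, and to the second if $d(n)=0$.
\end{proof}

\section{Instance: Squares and Other Sparse Sequences}\label{sec:squares}

The set of squares ignores no window. Its elements are far enough apart, however, that two tests with different windows determine it.

\begin{prop}\label{prop:gaps}
Let $S\subseteq\N$ and $0<\delta\le1$. Suppose that $s'-s\ge s^\delta$ for all sufficiently large $s<s'$ in $S$. Suppose also that, given $n$, one can find in logspace the least element of $S\cap[n,2n]$, or report that there is none. Then $S$ is definable.
\end{prop}

\begin{proof}
We work in base $2$, with the windows $I_1=[0,\delta/4)$ and $I_2=[\delta/4,\delta/2)$. Let $S_i$ be the set of positive $n$ for which some $s\in S$ of the same length agrees with $n$ outside $I_i$. By construction, $S_i$ ignores $I_i$ and contains the positive elements of $S$.

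Let $n$ have length $\lambda$, and obtain $n_0$ from $n$ by clearing the digits in positions below $\delta\lambda/2$. Any witness for $n\in S_1$ or for $n\in S_2$ lies in $[n_0,n_0+2^{\lceil\delta\lambda/2\rceil})$. For large $n$ this interval contains at most one element of $S$, since $n_0\ge2^{\lambda-1}$. That element can be found in logspace. So $S_1$ and $S_2$ are logspace, and hence definable by Theorem~\ref{thm:window}.

If a large $n$ belongs to $S_1\cap S_2$, then its two witnesses coincide. The windows are disjoint, so the common witness agrees with $n$ in every position. Thus $S$ and $S_1\cap S_2$ differ by a finite set.
\end{proof}

\begin{cor}\label{cor:squares}
The set of perfect squares is definable. So are:
\begin{enumerate}
\item $f(\N)$, for every univariate rational polynomial $f$ with $f(\N)\subseteq\N$;
\item the set of factorials and the set of Fibonacci numbers.
\end{enumerate}
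\end{cor}

\begin{proof}
The squares are a special case of (1).
\begin{enumerate}
\item If $\deg f\le1$, the set is a singleton or an arithmetic progression. Otherwise $f$ is eventually increasing, and $f(k+1)-f(k)\ge f(k)^{1/3}$ for large $k$. For large $n$, the least element of $f(\N)$ that is at least $n$ is $f(\lceil\xi\rceil)$, where $\xi$ is the largest real root of $f-n$. By (F4), we can list in logspace a bounded number of natural numbers that include $\lceil\xi\rceil$. We evaluate $f$ on each and keep the least value that is at least $n$. Proposition~\ref{prop:gaps} now applies.
\item Both sets satisfy the gap condition with $\delta=1/2$. Only the first $O(\log n)$ terms of either sequence are at most $2n$. Each of these is computable in logspace by (F1), using $\sum_j\binom{k-1-j}{j}$ for the $k$th Fibonacci number.\qedhere
\end{enumerate}
\end{proof}

In matching logic terms, (1) eliminates a quantifier. If $\tau$ is a term over $+$, $\cdot$ and numerals whose only variable is $x$, then $\exists x\,.\,\tau$ equals a ground pattern in the standard model, however often $x$ occurs in $\tau$.

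\section{Instance: Automatic Sets}\label{sec:automatic}

Theorem~\ref{thm:window} also yields dense sets. A set is \emph{automatic} iff, for some $r\ge2$, the base-$r$ representations of its elements form a regular language. Examples are the numbers with an even number of ones in binary, and the numbers without the decimal digit $7$.

\begin{prop}
Every automatic set is definable.
\end{prop}

\begin{proof}
Take a deterministic automaton for the set that reads the most significant digit first. Split a positive number of length $\lambda$ into its high part, in positions $j\ge\lambda/2$, and its low part. For each state $s$, let $H_s$ contain the numbers whose high part leads from the initial state to $s$. Let $L_s$ contain those whose low part leads from $s$ to an accepting state. These sets are logspace, and they ignore $[0,1/2)$ and $[1/2,1)$, respectively. Apart from the number $0$, the given set is $\bigcup_s(H_s\cap L_s)$.
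\end{proof}

\section{Instance: Zeta-Dimension}\label{sec:zeta}

The \emph{zeta-dimension} of an infinite set $S\subseteq\N$ is the abscissa of convergence of $\sum_{n\in S,\,n>0}n^{-s}$. It equals
\begin{equation}\label{eq:dim}
\limsup_{N\to\infty}\frac{\log|S\cap[1,N]|}{\log N},
\end{equation}
and finite sets have dimension $0$; see~\cite{zeta}. Corollary~\ref{cor:squares} already refutes the proposed zero-one law. In fact, the dimension is restricted only by computability.

\begin{prop}
A real number in $[0,1]$ is the zeta-dimension of a definable set iff it is the limit superior of a computable sequence of rationals.
\end{prop}

\begin{proof}
Each definable set is decidable, by induction on its pattern. A number has finitely many decompositions as a sum, a positive number has finitely many as a product, and membership of $0$ is one fixed bit. For an infinite definable set, approximating the $N$th quotient in \eqref{eq:dim} to within $1/N$ thus gives a sequence as required. For a finite set, take the zero sequence.

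Conversely, let a Turing machine print rationals $q_0,q_1,\ldots$, which we may assume lie in $[0,1]$. Let $q(\lambda)$ be the last value completely printed within $\lfloor\log_2\lambda\rfloor$ steps, or $0$ if there is none. Each index is used for a nonempty finite set of $\lambda$, so $\limsup_\lambda q(\lambda)=\limsup_iq_i$.

Let $S$ contain a positive number of binary length $\lambda$ iff its digits are $0$ in all positions $j<(1-q(\lambda))(\lambda-1)$. Checking this separately for $j<\lambda/2$ and for $j\ge\lambda/2$ expresses $S$ as an intersection of two logspace sets, each of which ignores a window. So $S$ is definable. It has $2^{q(\lambda)\lambda+O(1)}$ elements of each length $\lambda$. By \eqref{eq:dim}, its dimension is $\limsup_\lambda q(\lambda)$.
\end{proof}

\section{Additional Related Work}\label{sec:related}

The closest work is that of Pratt-Hartmann and D\"untsch~\cite{pd}. Besides the upper bound mentioned in the introduction, they give examples of definable sets and prove that various \emph{functions} on sets are not definable by circuits with set variables. Those negative results concern expressions that must work for arbitrary input sets, so they are compatible with ours. In~\cite{dp}, the same authors study the definable sets as the smallest subalgebra of the complex algebra of $(\N,0,1,+,\cdot)$. Most other work on these circuits, such as~\cite{mw,barth}, concerns the complexity of decision problems.

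Je\.z~\cite{jez} showed that all automatic sets occur in least solutions of recursive systems of equations over union, intersection and addition. Je\.z and Okhotin~\cite{jo} developed this method much further. The idea of filtering a sum through a digit pattern, so as to discard unintended pairs of summands, appears in their work. Their recursion processes a number one digit at a time. A ground pattern has no recursion, and must handle numbers of every length with a fixed number of operations.

Several other ingredients are classical. Packing a tuple into one integer is Kronecker substitution. Reading data through residues modulo terms of an arithmetic progression goes back to G\"odel's $\beta$-function. The recursion in Proposition~\ref{prop:nep} is due to Nepomnja\v{s}\v{c}i\u{\i}~\cite{nep}. From~\cite{rosu} we take the language of patterns, and our constructions resemble its method of deriving equality, unification and framing by mixing connectives with symbols. There, the method relies on variables that denote singletons; here, the digits of the matched number take over their role.

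\section{Conclusion and Future Work}\label{sec:conclusion}

Ground patterns over the natural numbers define every logspace set that ignores a window of digits. Consequently they define the squares, the values of any univariate polynomial, and all automatic sets. The zeta-dimensions of definable sets are exactly the limits superior of computable rational sequences that lie in $[0,1]$.

We have not characterized the definable sets. In particular, we do not know whether the window hypothesis can be removed from Theorem~\ref{thm:window}. Our proof needs it because making room for the workspace destroys part of the input. The pattern that our construction gives for the squares is also very large, and it would be interesting to know whether a short one exists.

\end{document}
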